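\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\C{{\mathbf{C}}}
\newcommand\R{{\mathbf{R}}}
\newcommand\Z{{\mathbf{Z}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\Mean{{\mathbf{M}}}
\newcommand\eps{{\varepsilon}}
\newcommand\SL{\operatorname{SL}}
\newcommand\EL{\operatorname{EL}}
\newcommand\Sz{\operatorname{Sz}}
\newcommand\Alt{\operatorname{Alt}}
\newcommand\diag{\operatorname{diag}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[Mixing for progressions with boundedly many shifts]{Mixing for progressions with boundedly many shifts in finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that finite simple groups are expanders for progressions of every length. For each $k$ and $\eps>0$, every sufficiently large non-abelian finite simple group contains a multiset $S$ of $O_{k,\eps}(1)$ elements such that the progressions $(x,xg,\dots,xg^{k-1})$ with $g\in S$ mix to within $\eps$, simultaneously for all test functions. The same holds for $\SL_d(F)$, uniformly in $d$ and in the finite field $F$. The case $k=2$ is essentially the theorem that finite simple groups have expanding Cayley graphs of bounded degree. For $k\geq 3$ a spectral gap no longer implies mixing. The proof combines degree lowering for actions of metabelian groups, the multidimensional Szemer\'edi theorem, an orthogonality relation between unipotent subgroups, and the minimax theorem.
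\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, let $\nu$ be a probability measure on $G$, and let $k\geq 2$. For functions $f_0,\dots,f_{k-1}\colon G\to\C$, put
\begin{align*}
\Lambda_{k,\nu}(f_0,\dots,f_{k-1})&:=\E_{g\sim\nu}\E_{x\in G}\prod_{i=0}^{k-1}f_i(xg^i),\\
\Lambda^*_{k,\nu}(f_0,\dots,f_{k-1})&:=\E_{g\sim\nu}\left|\E_{x\in G}\prod_{i=0}^{k-1}f_i(xg^i)-\prod_{i=0}^{k-1}\E_Gf_i\right|.
\end{align*}
Here $\E$ denotes an average, and $L^p(G)$ norms will always refer to the uniform probability measure. If $\nu$ is uniform on a multiset $S$, we write $\Lambda_{k,S}$ and $\Lambda^*_{k,S}$. For indicator functions, the first form counts progressions whose \emph{shift} $g$ is drawn from $\nu$. The second measures how far the count for a typical single shift lies from the count for random sets. The progressions are said to mix if it is small for all bounded $f_i$.

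For $k=2$ there are two basic theorems. The first, due to Gowers \cite{gowers}, concerns $S=G$. If $G$ is \emph{$D$-quasirandom}, meaning that its non-trivial irreducible representations have dimension at least $D$, then
\begin{equation}\label{quasi}
\Lambda^*_{2,G}(f_0,f_1)\leq D^{-1/2}\|f_0\|_{L^2(G)}\|f_1\|_{L^2(G)};
\end{equation}
see \cite[\S1]{tao} for this formulation. The second theorem lies much deeper: in a non-abelian finite simple group, a \emph{bounded} number of shifts already gives a spectral gap. This is the work of Kassabov, Lubotzky and Nikolov \cite{kassabov}, \cite{kln}, \cite{lubotzky}, completed for the Suzuki groups by Breuillard, Green and Tao \cite{bgt}.

Gowers asked whether mixing persists for longer progressions. For $k=3$ and $S=G$, this was proved by Tao \cite{tao} for $\SL_d(F)$ with $d$ bounded, by Peluse \cite{peluse} for finite simple groups, and by Bhangale, Harsha and Roy \cite{bhr} for all quasirandom groups. For $k=4$, Tao \cite{tao} treated $\SL_2(F)$, with $S$ the set of all diagonalisable elements. We know of no published mixing theorem in these groups for $k\geq5$, for any choice of $\nu$.

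Small sets of shifts were studied by Bri\"et and Rao \cite{br}, under the name of arithmetic expanders. Their sampling theorem replaces $G$ by a random multiset of $|G|^{1-1/k+o(1)}$ shifts. They also showed that in $F_p^n$ at least $c_pn^{p-1}$ shifts are needed merely to approximate the count of progressions of length $p$.

For $k\geq3$, mixing is not a consequence of a spectral gap. Take $G=\SL_2(F_p)$ and let $S$ be a non-trivial unipotent conjugacy class. Its averaging operator has norm $O(p^{-c})$ on functions of mean zero \cite[\S5]{tao}. However, $x-2xg+xg^2=0$ for all $g\in S$. With $e(\theta):=e^{2\pi i\theta}$, the functions $f_0(x)=f_2(x)=e(x_{11}/p)$ and $f_1(x)=e(-2x_{11}/p)$ therefore have $\Lambda_{3,S}(f_0,f_1,f_2)=1$, although their means tend to zero.

Our main result is that the expander theorem nevertheless extends to progressions of every length.

\begin{theorem}[Mixing with boundedly many shifts]\label{main}
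For every $k\geq2$ and $\eps>0$ there is an $M=M(k,\eps)$ with the following property. Let $G$ be a non-abelian finite simple group, or a group $\SL_d(F)$ with $d\geq2$ and $F$ a finite field. If $|G|\geq M$, then there is a multiset $S$ of at most $M$ elements of $G$ such that
$$\Lambda^*_{k,S}(f_0,\dots,f_{k-1})\leq\eps\prod_{i=0}^{k-1}\|f_i\|_{L^k(G)}$$
for all $f_0,\dots,f_{k-1}\colon G\to\C$.
\end{theorem}

The exponent $k$ in the norms is the one used in \cite{br} to define spectral expansion of hypergraphs. So the progressions with shifts in $S$ form $k$-uniform expanding Cayley hypergraphs of bounded degree. In particular, let $A_0,\dots,A_{k-1}\subset G$ have densities $\alpha_0,\dots,\alpha_{k-1}$. Then for all but a proportion $\sqrt\eps$ of the $g\in S$, the set $A_0\cap A_1g^{-1}\cap\dots\cap A_{k-1}g^{1-k}$ has density within $\sqrt\eps\prod_i\alpha_i^{1/k}$ of $\prod_i\alpha_i$. The sets $A_i$ may be chosen after $S$.

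The proof has three stages. In Sections \ref{general-sec}--\ref{alt-sec} we reduce to the groups $\SL_2(F)$, $\SL_{4m}(F)$ and $\Sz(q)$. In Section \ref{ergodic-sec} we use the minimax theorem, together with the known spectral gaps in these three families, to reverse the order of the quantifiers. After this step the shifts may depend on the functions, but we have to handle arbitrary measure-preserving actions of certain countable groups. In Sections \ref{borel-sec} and \ref{meta-sec} we solve that problem inside a solvable subgroup. The idea of working in a Borel subgroup, and of using the multidimensional Szemer\'edi theorem there, comes from the $k=4$ argument in \cite{tao}. To reach all $k$ we use the degree lowering method of Peluse \cite{peluse-poly} and Peluse and Prendiville \cite{pp}, in the ergodic form developed by Frantzikinakis and Kuca \cite{frantz}, \cite{fkuca}.

\begin{remark}
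The multiset $S$ has to be chosen. Theorem \ref{main} therefore does not settle the conjecture of \cite{tao} for $S=G$, and it says nothing about a bounded number of independent random shifts. The proof uses compactness and gives no explicit value of $M$. Simplicity cannot be weakened to quasirandomness, since a large direct power of a simple group cannot even be generated by $M$ elements.
\end{remark}

Throughout, $[M]:=\{1,\dots,M\}$, and a function is \emph{$1$-bounded} if its absolute value is at most $1$.

\section{Some general bounds for $\Lambda_{k,\nu}$}\label{general-sec}

Call $\nu$ \emph{$(k,\eps)$-mixing} if
$$\Big|\Lambda_{k,\nu}(f_0,\dots,f_{k-1})-\prod_i\E_Gf_i\Big|\leq\eps$$
for all $1$-bounded $f_i$. This property passes to quotients of $G$. Call a class of finite groups \emph{good} if, for all $k$ and $\eps$, every sufficiently large group in the class has a $(k,\eps)$-mixing measure supported on $O_{k,\eps}(1)$ points. We will prove the following weaker form of Theorem \ref{main}.

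\begin{theorem}\label{weak}
The groups in Theorem \ref{main} form a good class.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{weak}]
Let $\nu$ be $(k,\delta)$-mixing, with bounded support. The group $G$ is $D$-quasirandom with $D\to\infty$ as $|G|\to\infty$; see \cite{land} for the groups of Lie type.

First let the $f_i$ be $1$-bounded, with one of them of mean zero. As in \cite[\S6]{tao}, put $f_{i,h}(x):=f_i(x)\overline{f_i(hx)}$. The Cauchy-Schwarz inequality and \eqref{quasi} give
$$\Lambda^*_{k,\nu}(f_0,\dots,f_{k-1})^2\leq\E_{h\in G}\Lambda_{k,\nu}(f_{0,h},\dots,f_{k-1,h})\leq\delta+D^{-1/2}.$$
By telescoping, $\Lambda^*_{k,\nu}\leq\delta':=2k(\delta+D^{-1/2})^{1/2}$ on all $1$-bounded functions.

Next we extract a spectral bound, following Conlon and Zhao \cite{cz}. The form $\Lambda_{2,\nu}(f,f')-\E_Gf\,\E_Gf'$ is at most $\delta$ on $1$-bounded functions. By Grothendieck's inequality it is at most $2\delta$ on functions with values in the unit ball of a Hilbert space. Apply this to $x\mapsto\pi(x)v$ and $x\mapsto\pi(x)v'$, where $\pi$ is a non-trivial irreducible unitary representation and $v,v'$ are unit vectors. We get $\|\E_{g\sim\nu}\pi(g)\|\leq2\delta$, and hence
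\begin{equation}\label{spec}
|\Lambda_{2,\nu}(f,f')-\E_Gf\,\E_Gf'|\leq2\delta\|f\|_{L^2(G)}\|f'\|_{L^2(G)}.
\end{equation}

Now normalise $\|f_i\|_{L^k(G)}=1$. For $B\geq1$ put $f_i':=f_i1_{|f_i|>B}$. Then $\E_G|f_i'|\leq B^{1-k}$ and $\E_G|f_i'|^{k/2}\leq B^{-k/2}$. Use H\"older's inequality, and then apply \eqref{spec} to $|f_j'|^{k/2}$ and one of its neighbours $|f_{j\pm1}|^{k/2}$. This gives
$$\E_{g\sim\nu}\E_{x\in G}|f_j'(xg^j)|\prod_{i\neq j}|f_i(xg^i)|\leq(B^{-k/2}+2\delta)^{2/k}.$$
Replacing each $f_i$ in turn by $f_i-f_i'$, we obtain
$$\Lambda^*_{k,\nu}(f_0,\dots,f_{k-1})\leq B^k\delta'+k(B^{-k/2}+2\delta)^{2/k}+kB^{1-k}.$$
This is at most $\eps/2$ if we take $B$ large, then $\delta$ small, then $|G|$ large. Finally, round the weights of $\nu$ to rationals with a bounded common denominator, changing $\nu$ by at most $\eps/4$ in $\ell^1$. The quantity averaged in $\Lambda^*_{k,\nu}$ is at most $2$ for each $g$, so the resulting multiset works.
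\end{proof}

For a subgroup $H\leq G$, let $P_Hf(x):=\E_{h\in H}f(xh)$. This is an orthogonal projection on $L^2(G)$. Say that subgroups $H_1,\dots,H_m$ are \emph{$\delta$-spread} if $\|\E_{j\in[m]}P_{H_j}-P_G\|\leq\delta$.

\begin{lemma}[Passing from subgroups]\label{lift}
Suppose that $H_1,\dots,H_m$ are $\delta$-spread in $G$, and that $\nu_j$ is $(k,\eps)$-mixing on $H_j$. Then $\E_j\nu_j$ is $(k,\eps+k\sqrt\delta)$-mixing on $G$.
\end{lemma}

\begin{proof}
Apply the hypothesis on each left coset of $H_j$. This shows that $\Lambda_{k,\nu_j}(f_0,\dots,f_{k-1})$ is within $\eps$ of $\E_G\prod_iP_{H_j}f_i$. The latter is within $\sum_i\|(P_{H_j}-P_G)f_i\|_{L^2(G)}$ of $\prod_i\E_Gf_i$. Finally,
$$\E_j\|(P_{H_j}-P_G)f_i\|_{L^2(G)}^2=\E_j\langle(P_{H_j}-P_G)f_i,f_i\rangle\leq\delta.\qedhere$$
\end{proof}

To transfer a spectral gap it would be enough to have $\delta$ bounded away from $1$, which follows when $G$ is a bounded product of the $H_j$; this is the approach of \cite{kln}. Here we need $\delta$ close to $0$. We have two ways of arranging it.

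\begin{lemma}\label{spread}
Let $m\geq1$.
\begin{itemize}
\item[(i)] If $\|P_{H_i}P_{H_j}-P_G\|\leq\theta$ for all $i\neq j$, then $H_1,\dots,H_m$ are $(\theta+1/m)$-spread.
\item[(ii)] Let $H\leq G$. For an irreducible character $\chi$ of $G$, put $\rho_\chi:=\E_{h\in H}\chi(h)/\chi(1)$. If $s\geq1$ and $\sum_{\chi\neq1}\chi(1)\rho_\chi^s<2^{-m}$, then some $m$ conjugates of $H$ are $(s/m)$-spread.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), consider the projections $Q_j:=P_{H_j}-P_G$. The operator $\sum_jQ_j$ has the same norm as the block matrix $(Q_iQ_j)_{i,j}$, and this norm is at most $1+m\theta$.

For (ii) we use the method of Ahlswede and Winter \cite{aw}. Choose the conjugates $H_j$ independently and uniformly. In the representation with character $\chi\neq1$, let $Q_j$ project onto the $H_j$-fixed vectors. Schur's lemma gives $\E Q_j=\rho_\chi I$. We may assume that $\rho_\chi>0$. With $z:=1/\rho_\chi$ we have $\E z^{Q_j}=I+(z-1)\rho_\chi I\leq2I$. Repeated use of the Golden-Thompson inequality yields $\E\operatorname{trace}z^{Q_1+\dots+Q_m}\leq2^m\chi(1)$. So $\|\sum_jQ_j\|>s$ with probability at most $2^m\chi(1)\rho_\chi^s$. Now sum over $\chi$.
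\end{proof}

Call the groups $\SL_2(F)$, $\SL_{4m}(F)$ for $m\geq1$, and $\Sz(q)$ \emph{basic}.

\begin{proposition}\label{basic}
The basic groups form a good class.
\end{proposition}

In the next two sections we deduce Theorem \ref{weak} from this proposition. By the classification of finite simple groups, it suffices to treat the alternating groups and the simply connected groups of Lie type (including the Suzuki and Ree groups).

\section{The case of groups of Lie type}\label{lie-sec}

Let $G$ be a large simply connected group of Lie type over $F_q$. We first observe that $G$ has a subgroup $H$ which is a quotient of a basic group and satisfies
\begin{equation}\label{large}
|H|\geq|G|^{c_0}
\end{equation}
for an absolute constant $c_0>0$. If the rank is large, then $G$ is classical, with natural module of some dimension $n$. A Levi subgroup contains $\SL_r(F_q)$, or $\SL_r(F_{q^2})$ in the unitary case, where $r=n$ in the linear case and $r\geq n/2-1$ otherwise. Rounding $r$ down to a multiple of $4$ gives a basic subgroup of order at least $|G|^{1/3}$. If the rank is bounded, then $|G|\leq q^{O(1)}$, and $G$ contains one of $\SL_2(F_q)$, $\operatorname{PSL}_2(F_q)$ or $\Sz(q)$.

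We use the following known bounds.
\begin{itemize}
\item (Larsen and Tiep \cite[Theorem A]{lt}) There is an absolute $c>0$ such that $|\chi(g)|\leq\chi(1)^{1-c\log|g^G|/\log|G|}$ for every irreducible character $\chi$ and every $g\in G$. Here $g^G$ is the conjugacy class of $g$.
\item (Liebeck and Shalev \cite{ls}) One has $\sum_{\chi\neq1}\chi(1)^{-2}\to0$ as $|G|\to\infty$.
\item (Fulman and Guralnick \cite{fg}) If the ambient algebraic group has rank $r$, then $G$ has $O(q^r)$ conjugacy classes, with an absolute implied constant.
\item (Landazuri and Seitz \cite{land}) In bounded rank, $G$ is $|G|^{c'}$-quasirandom, where $c'>0$ depends only on the bound for the rank.
\end{itemize}

There is an absolute $c_1>0$ such that at most $|G|^{c_0/2}$ elements of $G$ lie in classes of size less than $|G|^{c_1}$. In large rank this holds because there are at most $|G|^{c_0/4}$ classes. In bounded rank the centre is bounded, and the conjugation action on any non-central class contains a non-trivial representation, so that the class has at least $|G|^{c'}$ elements.

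By \eqref{large} and the Larsen-Tiep bound,
$$\rho_\chi\leq|G|^{-c_0/2}+\chi(1)^{-cc_1}\leq2\chi(1)^{-c_2}$$
for an absolute $0<c_2\leq1$. With $s:=3/c_2$, it follows that
$$\sum_{\chi\neq1}\chi(1)\rho_\chi^s\leq2^s\sum_{\chi\neq1}\chi(1)^{-2}\to0.$$
So for each fixed $m$ and all large $G$, Lemma \ref{spread}(ii) supplies $m$ conjugates of $H$ that are $(s/m)$-spread. Lemma \ref{lift} and Proposition \ref{basic} now show that the groups of Lie type form a good class.

\section{The case of alternating groups}\label{alt-sec}

The basic subgroups of an alternating group are too small for the preceding argument. We pass instead through groups of polynomial shears, borrowing an idea from the expanders of Caprace and Kassabov \cite{ck}.

Let $p$ be a large prime. Let $E\cong F_p^{12}$ be the group of polynomial maps $\phi\colon F_p^2\to F_p^2$ of degree at most $2$. The group $H:=E\rtimes\SL_2(F_p)$ acts on $F_p^2\times F_p^2$ by the even permutations
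$$(y,z)\mapsto(gy+\phi(z),z).$$

\begin{lemma}\label{hgood}
The groups $H$ form a good class.
\end{lemma}

\begin{proof}
We apply Lemma \ref{spread}(ii) to the subgroup $\SL_2(F_p)$. If a non-trivial irreducible representation is trivial on $E$, then $\rho_\chi=0$. Otherwise it has no $E$-fixed vector. If $g\in\SL_2(F_p)$ does not have the eigenvalue $1$, then all elements of $gE$ are conjugate, so $\chi(g)=\E_{\phi\in E}\chi(g\phi)=0$. Only $p^2$ elements have the eigenvalue $1$, so $\rho_\chi\leq2/p$. Since $|H|\leq p^{15}$, we may take $s=16$ for any fixed $m$ and large $p$. Now use Lemma \ref{lift} and Proposition \ref{basic}.
\end{proof}

Write $y=(x_1,x_3)$ and $z=(x_2,x_4)$, and put $G:=\Alt(F_p^4)$. For $i$ modulo $4$, let $X_i\leq G$ be the group of shears $x_i\mapsto x_i+\phi(x_{i+1})$ with $\deg\phi\leq2$. Each such shear fixes the other three coordinates.

\begin{lemma}\label{generate}
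The groups $X_1,\dots,X_4$ generate $G$.
\end{lemma}

\begin{proof}
The group $G_0$ that they generate contains the translations and $\SL_4(F_p)$, so it is primitive. By Jordan's theorem it is enough to find a $3$-cycle in $G_0$.

Let $\mathcal P$ consist of the functions $\phi\colon F_p\to F_p$ for which $x_i\mapsto x_i+\phi(x_j)$ lies in $G_0$. This is a translation-invariant vector space that does not depend on the choice of $i\neq j$. Suppose that $x^n\in\mathcal P$, with $2n\leq p-1$. Conjugation gives the shears $x_1\mapsto x_1+(x_2+\lambda x_3^2)^n$ for all $\lambda\in F_p$. Interpolating in $\lambda$ gives $x^{2n}\in\mathcal P$, and taking differences gives all the lower powers. Starting from $n=2$, we conclude that $\mathcal P$ contains every function, and in particular the indicator function $\delta$ of $\{0\}$.

Take the commutator of $x_1\mapsto x_1+\delta(x_2)$ with $x_2\mapsto x_2+\delta(x_3)$, and then the commutator of the result with $x_3\mapsto x_3+\delta(x_4)$. This produces the shear
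$$x_1\mapsto x_1+\big(\delta(x_2+1)-\delta(x_2)\big)\big(\delta(x_3+1)-\delta(x_3)\big)\delta(x_4),$$
whose support is $F_p\times\{0,-1\}^2\times\{0\}$. A conjugate of it in $G_0$ has support $\{0\}\times\{0,1\}^2\times F_p$. These two supports share exactly one point, so the commutator of the two permutations is a $3$-cycle.
\end{proof}

Let $H'$ be the conjugate of $H$ in which the roles of $y$ and $z$ are exchanged.

\begin{lemma}\label{angle}
One has $\|P_HP_{H'}-P_G\|=O(p^{-1/2})$.
\end{lemma}

\begin{proof}
Put $P_i:=P_{X_i}$ and $\theta:=(2/p)^{1/2}$. We claim that
\begin{equation}\label{pair}
\|P_iP_j-P_{\langle X_i,X_j\rangle}\|\leq\theta\qquad(i\neq j).
\end{equation}
The groups $X_i$ and $X_{i+2}$ commute, so by symmetry we need only treat $(i,j)=(1,2)$. Let $v$ be fixed by $X_2$ and orthogonal to the vectors fixed by $\langle X_1,X_2\rangle$. The conjugates $X_1^\psi$ of $X_1$ under $X_2$ consist of the shears $x_1\mapsto x_1+\phi(x_2+\psi(x_3))$. They span an $F_p$-vector space $W$, which is normal in $\langle X_1,X_2\rangle$. Hence $P_Wv=0$, and $v=\sum_{\xi\neq0}v_\xi$ is an orthogonal sum of eigenvectors indexed by linear forms $\xi\colon W\to F_p$.

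For each $\xi\neq0$ there is a $\phi$ such that $\xi(\phi(x_2+\psi(x_3)))$ is a non-zero polynomial, of degree at most $2$, in the coefficients of $\psi$. So $\xi$ vanishes on $X_1^\psi$ for at most a proportion $2/p$ of the $\psi$. Therefore
$$\|P_1v\|^2=\E_\psi\|P_{X_1^\psi}v\|^2\leq\theta^2\|v\|^2,$$
which proves \eqref{pair}.

Put $Q_i:=I-P_i$ and $Q:=\sum_iQ_i$. Any two projections decompose simultaneously into blocks of dimension at most $2$. By \eqref{pair}, the non-zero eigenvalues of $Q_i+Q_j$ on each block are at least $1-\theta$. Thus $Q_iQ_j+Q_jQ_i\geq-\theta(Q_i+Q_j)$, and summing over pairs gives $Q^2\geq(1-3\theta)Q$.

Now restrict to functions of mean zero. There $Q$ has no kernel, by Lemma \ref{generate}, so $Q\geq1-3\theta$. Let $\Pi:=P_1P_3P_2P_4$. By \eqref{pair} the $P_i$ commute up to errors of norm $2\theta$, so $\|Q_i\Pi\|\leq6\theta$. Hence $\|\Pi\|\leq24\theta/(1-3\theta)$. Since $X_1,X_3\leq H$ and $X_2,X_4\leq H'$, we have $P_HP_{H'}=P_H\Pi P_{H'}$, and the lemma follows.
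\end{proof}

Let another copy of $\SL_2(F_p)$ act by $(y,z)\mapsto(ay+bz,cy+dz)$. Its upper triangular subgroup normalises $H$, and it acts doubly transitively on the $p+1$ cosets of that subgroup. This gives $p+1$ conjugates of $H$, any two of which are simultaneously conjugate to $(H,H')$. By Lemmas \ref{angle} and \ref{spread}(i), any $m$ of them are $(1/m+O(p^{-1/2}))$-spread. Lemmas \ref{hgood} and \ref{lift} then show that the groups $\Alt(p^4)$ form a good class.

Finally let $G=\Alt(n)$. By the prime number theorem, $n=p^4+r$ for a prime $p$ and some $0\leq r=o(n)$. Fix $m$, choose disjoint sets $B_1,\dots,B_m\subset[n]$ of size $r$, and let $H_j\cong\Alt(p^4)$ be the pointwise stabiliser of $B_j$. The range of $P_{H_j}$ consists of the functions of $x|_{B_j}$.

Let $x\in G$ be uniformly random, and let $i\neq j$. The sets $x(B_i)$ and $x(B_j)$ form a uniformly random pair of disjoint $r$-sets. Given these sets, the restrictions $x|_{B_i}$ and $x|_{B_j}$ are independent and uniform. So $\|P_{H_i}P_{H_j}-P_G\|$ is the second singular value of the normalised adjacency matrix of the Kneser graph, which is $r/(n-r)=o(1)$. Lemmas \ref{spread}(i) and \ref{lift} show that the alternating groups form a good class.

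This proves Theorem \ref{weak}, subject to Proposition \ref{basic}.

\section{A reduction to an ergodic theorem}\label{ergodic-sec}

Let $\Gamma$ be a countable group. A \emph{$\Gamma$-system} is a measure-preserving action of $\Gamma$ on a standard probability space $X$. We write $T_g$ for the induced operators on functions, with $T_gT_h=T_{gh}$. We write $P_H$ for the orthogonal projection onto the $H$-invariant functions. For a tuple $f=(f_0,\dots,f_{k-1})$, put
$$c_g(f):=\int_X\prod_{i=0}^{k-1}T_g^if_i,$$
and let $P_Hf$ be the tuple of the $P_Hf_i$.

We will need the following facts about the Suzuki groups \cite{suzuki}. The group $\Sz(q)$ has subgroups $Z\leq U$ and $A$, and an involution $w$, with these properties.
\begin{itemize}
\item[(S1)] The group $Z$ is the centre of $U$, and $U/Z$ is abelian. The group $A$ is abelian and normalises $U$. For $a\in A\setminus\{1\}$, conjugation by $a$ minus the identity is bijective on $Z$ and on $U/Z$.
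\item[(S2)] Every element of $A$ is a square in $A$, and $w$ inverts $A$.
\item[(S3)] The whole group is $UA\cup UAwU$. For each $u\in U\setminus\{1\}$ there is a unique $a(u)\in A$ with $w^{-1}uw\in Ua(u)wU$.
\end{itemize}
Moreover $A$ is cyclic of order $q-1$. The properties (S1)--(S3) are first-order.

We consider three types of countable group. In the first two, $K$ is a countable field with an element $\tau\in K^\times$ of infinite order.
\begin{itemize}
\item[(A)] The group $\SL_2(K)$.
\item[(B)] The group $\EL_4(R)$ generated by the $4\times4$ elementary matrices $x_{ij}(r)$, $r\in R$. Here $R$ is a countable ring, not necessarily commutative, with $K$ as a unital subring.
\item[(C)] A countable group satisfying (S1)--(S3), in which $U$ is infinite and $A$ has an element of infinite order.
\end{itemize}

\begin{theorem}\label{ergodic}
Let $\Gamma$ be of type (A), (B) or (C). Let $f_0,\dots,f_{k-1}$ be $1$-bounded functions on a $\Gamma$-system. Then $\int_X\prod_iP_\Gamma f_i$ lies in the closed convex hull of $\{c_g(f):g\in\Gamma\}$.
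\end{theorem}

\begin{proof}[Proof of Proposition \ref{basic} assuming Theorem \ref{ergodic}]
Suppose that the proposition fails for some $k$ and $\eps$. Then there are basic groups $G_n$ with $|G_n|\to\infty$, all from one of the three families, such that $G_n$ has no $(k,\eps)$-mixing measure supported on at most $n$ points.

There are constants $l$ and $c>0$, and elements $s_{1,n},\dots,s_{l,n}\in G_n$, such that the lazy symmetric random walk operator $\mathcal A_n$ of these elements has norm at most $1-c$ on functions of mean zero. For $\SL_2(F)$ this is in \cite{lubotzky}, and for $\Sz(q)$ it is in \cite{bgt}. For $\SL_{4m}(F_q)=\EL_4(\operatorname{Mat}_m(F_q))$, identify $F_q^m$ with $F_{q^m}$. The ring $\operatorname{Mat}_m(F_q)$ is then generated by a primitive element of $F_{q^m}$ and the Frobenius map. We take the $s_{j,n}$ to be the elementary matrices whose off-diagonal entry is $1$ or one of these two generators. The gap is uniform because $\EL_4(\Z\langle X,Y\rangle)$ has property (T) \cite{ej}.

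Fix a non-principal ultrafilter, along which all limits in $n$ will be taken. The ultraproduct of the $G_n$ has a subgroup $\Gamma$ of type (A), (B) or (C) that contains the elements $s_j:=(s_{j,n})_n$. In the first case, let $\tau$ come from primitive elements, and let $K$ be generated by $\tau$ and the entries of the $s_j$. In the second, let $\tau$ come from the chosen primitive elements of $F_{q^m}$, let $K$ be the field it generates, and let $R$ be generated by $K$ and the Frobenius element. In the third, take a countable elementary substructure containing the $s_j$, $w$, and an element coming from generators of the groups $A$.

Enumerate $\Gamma=\{g_1,g_2,\dots\}$, and choose a representing sequence $g^{(n)}\in G_n$ for each $g\in\Gamma$. No probability measure on $g_1^{(n)},\dots,g_n^{(n)}$ is $(k,\eps)$-mixing, and we are free to multiply $f_0$ by a phase. The minimax theorem therefore provides a \emph{random} tuple of $1$-bounded functions $f_{0,n},\dots,f_{k-1,n}$ on $G_n$ such that
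\begin{equation}\label{minimax}
\operatorname{Re}\E\Big(\E_{x\in G_n}\prod_if_{i,n}\big(x(g_j^{(n)})^i\big)-\prod_i\E_{G_n}f_{i,n}\Big)\geq\eps\qquad\text{for all }j\leq n.
\end{equation}

Let $X$ be the compact space of families $(z_{i,g})_{0\leq i<k,\,g\in\Gamma}$ of points of the closed unit disc. Let $\Gamma$ act so that the coordinate functions satisfy $T_hz_{i,g}=z_{i,hg}$. Give $X$ the weak limit of the laws of $(f_{i,n}(xg^{(n)}))_{i,g}$, where $x\in G_n$ is uniform and independent of the functions. This measure is invariant, because for fixed $g,h$ we have $(hg)^{(n)}=h^{(n)}g^{(n)}$ for almost all $n$. Put $f_i:=z_{i,1}$. Then the first term in \eqref{minimax} converges to $c_{g_j}(f)$.

It remains to identify the limit of the second term. Let $\mathcal A$ be the lazy symmetric random walk operator of the $s_j$ on $X$. For each $r\geq1$, the spectral gap gives
$$\int_X\prod_i\mathcal A^rf_i=\lim_n\E\,\E_{G_n}\prod_i\mathcal A_n^rf_{i,n}=\lim_n\E\prod_i\E_{G_n}f_{i,n}+O(k(1-c)^r).$$
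In the same way, $\|T_g\mathcal A^rf_i-\mathcal A^rf_i\|_2\leq2(1-c)^r$ for every $g\in\Gamma$. The function $P_\Gamma f_i=P_\Gamma\mathcal A^rf_i$ lies in the closed convex hull of the orbit of $\mathcal A^rf_i$. Hence $\mathcal A^rf_i\to P_\Gamma f_i$ in $L^2$ as $r\to\infty$, and the second term in \eqref{minimax} converges to $\int_X\prod_iP_\Gamma f_i$.

We conclude that $\operatorname{Re}(c_g(f)-\int_X\prod_iP_\Gamma f_i)\geq\eps$ for every $g\in\Gamma$. This contradicts Theorem \ref{ergodic}.
\end{proof}

\section{A reduction to a metabelian group}\label{borel-sec}

We now deduce Theorem \ref{ergodic} from the next statement. It is an ergodic counterpart, for all $k$, of the theorem on four-term progressions in a Borel group proved in \cite[\S7]{tao}.

\begin{theorem}\label{meta}
For all $k\geq2$ and $\eps>0$ there is an $M_0=M_0(k,\eps)$ with the following property. Let $N$ be an abelian subgroup of a countable group $\Gamma$, and let $t\in\Gamma$ normalise $N$. Suppose that, for every $n\geq1$, conjugation by $t^n$ minus the identity is bijective on $N$. Let $f$ be a $k$-tuple of $1$-bounded functions on a $\Gamma$-system. Then for each $M\geq M_0$ there is a finite non-empty set $\Phi\subset N$ such that
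$$\big|\E_{n\in[M]}\E_{b\in\Phi}\,c_{b^{-1}t^nb}(f)-\E_{n\in[M]}\,c_{t^n}(P_Nf)\big|\leq\eps.$$
\end{theorem}

We fix some notation for each type. In type (A), let $U$ consist of the matrices $u(x):=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$, and let $A$ be the diagonal subgroup. Put $w:=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $t:=\diag(\tau,\tau^{-1})$. A direct calculation gives
\begin{equation}\label{bruhat}
w^{-1}u(x)w\in Ua(u(x))wU,\qquad a(u(x)):=\diag(x^{-1},x),\qquad x\neq0.
\end{equation}
In type (B), let $U\cong\operatorname{Mat}_2(R)$ consist of the block matrices $\left(\begin{smallmatrix}I&*\\0&I\end{smallmatrix}\right)$. Embed $\SL_2(K)$ in $\Gamma$ using scalar $2\times2$ blocks, and let $w$ and $u(x)$ also denote the images of these elements. Put $t:=\diag(\tau,\tau^{-1},1,1)$, which acts on $U$ as left multiplication by $\diag(\tau,\tau^{-1})$. In type (C), let $t\in A$ have infinite order. In types (A) and (B) we set $Z:=U$. In all three types, $t^n-1$ is bijective on $Z$ and on $U/Z$ for every $n\geq1$.

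\begin{proposition}[Orthogonality]\label{orth}
In every $\Gamma$-system, $P_UT_wP_U=P_\Gamma$.
\end{proposition}

\begin{proof}[Proof in types (A) and (C)]
For each $s\in A$ there is an automorphism $\vartheta$ of $U$ with $a(\vartheta u)=s\,a(u)$ for all $u\neq1$. In type (A) it is a dilation, by \eqref{bruhat}. In type (C), conjugating $u$ by $s'\in A$ multiplies $a(u)$ by $(s')^{-2}$, and every $s$ has this form by (S2).

Put $W:=P_UT_wP_U$, and let $\Phi_l$ be a F{\o}lner sequence in the infinite nilpotent group $U$. By the mean ergodic theorem, we have the strong limits
$$W^*W=\lim_l\E_{u\in\Phi_l}P_UT_{w^{-1}uw}P_U=\lim_l\E_{u\in\Phi_l\setminus\{1\}}T_{a(u)}W.$$
The sets $\vartheta\Phi_l$ also form a F{\o}lner sequence, so $W^*W=T_sW^*W$ for every $s\in A$. It follows that
$$W^*W=P_AW^*W=P_AW.$$
Since $P_A$ commutes with $P_U$ and $T_w$, we get $(W^*W)^2=W^*P_AW=W^*W$. Thus $W^*W$ is a projection.

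Let $v$ lie in its range. Then $v$ is $A$-invariant and $Wv=v$. So $v$ is $U$-invariant and $P_UT_wv=v$, which forces $T_wv=v$. Since $U$, $A$ and $w$ generate $\Gamma$, the function $v$ is $\Gamma$-invariant. Hence $W$ vanishes on the orthogonal complement of the invariant functions, as required.
\end{proof}

\begin{proof}[Proof in type (B)]
We use a limiting case of the angle estimates in \cite{dj} and \cite{ej}. Let $P_{ij}$ be the projection onto the $x_{ij}(R)$-invariant functions. We claim that $P_{ij}$ and $P_{jl}$ commute for distinct $i,j,l$. Both commute with $P_{il}$, and they commute with each other on the range of $P_{il}$. So it suffices to show that $P_{jl}v=0$ whenever $P_{ij}v=v$ and $P_{il}v=0$.

For such $v$ and all $r,b\in R$, conjugation by $x_{ij}(r)$ gives
$$\langle T_{x_{jl}(b)}v,v\rangle=\langle T_{x_{jl}(b)}T_{x_{il}(rb)}v,v\rangle.$$
Averaging in $r$, we get $|\langle T_{x_{jl}(b)}v,v\rangle|\leq\|Q_bv\|\|v\|$, where $Q_b$ is the projection onto the $x_{il}(Rb)$-invariant functions. For distinct $\lambda,\lambda'\in K$, the left ideal $R(b+\lambda)+R(b+\lambda')$ contains the unit $\lambda-\lambda'$. Hence $Q_{b+\lambda}Q_{b+\lambda'}=P_{il}$, and so $\sum_{\lambda\in K}\|Q_{b+\lambda}v\|^2\leq\|v\|^2$. Thus the average of $\langle T_{x_{jl}(b+\lambda)}v,v\rangle$ over any $L$ distinct values of $\lambda$ is at most $L^{-1/2}\|v\|^2$ in magnitude. Averaging in $b$ gives $\|P_{jl}v\|^2\leq L^{-1/2}\|v\|^2$. Since $K$ is infinite, the claim follows.

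Consequently $P_{13},P_{32},P_{24},P_{41}$ commute pairwise. The four corresponding subgroups generate $\Gamma$, so the product of these projections is $P_\Gamma$. Let $U^-:=wUw^{-1}$ be the opposite block subgroup. Then
$$P_UP_{U^-}=P_UP_{13}P_{24}P_{32}P_{41}P_{U^-}=P_\Gamma.$$
Multiplying on the right by $T_w$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ergodic} assuming Theorem \ref{meta}]
Let $\eps>0$. Choose distinct elements $u_1,u_2,\dots$ of $U$, taking them of the form $u(x)$ in type (B). Put $U_j:=u_jwUw^{-1}u_j^{-1}$. By Proposition \ref{orth}, together with \eqref{bruhat} or (S3), we have $P_{U_j}P_{U_{j'}}=P_\Gamma$ for $j\neq j'$. Hence $\sum_j\|(P_{U_j}-P_\Gamma)f_i\|_2^2\leq1$ for each $i$. After replacing $(U,Z,t)$ by a conjugate, we may therefore assume that
\begin{equation}\label{close}
\sum_i\|(P_U-P_\Gamma)f_i\|_2\leq\eps.
\end{equation}

Fix $M\geq M_0(k,\eps)$. The group $\langle U,t\rangle/Z$ acts on the factor of $Z$-invariant functions. Apply Theorem \ref{meta} there, to $N=U/Z$ and the tuple $P_Zf$. We obtain a finite set $\Phi\subset U$ such that $\E_{n\in[M]}\E_{u\in\Phi}c_{u^{-1}t^nu}(P_Zf)$ is within $\eps$ of $\E_{n\in[M]}c_{t^n}(P_Uf)$. For each $u\in\Phi$, apply Theorem \ref{meta} again with the same $M$, this time to $Z$, $u^{-1}tu$ and $f$. This gives finite sets $\Phi_u\subset Z$. Using \eqref{close}, we conclude that
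$$\Big|\E_{n\in[M]}\E_{u\in\Phi}\E_{b\in\Phi_u}c_{(ub)^{-1}t^nub}(f)-\int_X\prod_iP_\Gamma f_i\Big|\leq3\eps.\qedhere$$
\end{proof}

\section{Progressions in a metabelian group}\label{meta-sec}

We now prove Theorem \ref{meta}, using the notation of Appendix \ref{app}. Write $N$ additively, and write $tb$ for the conjugate of $b$ by $t$, so that $T_tT_b=T_{tb}T_t$. Let $\Mean_b$ denote the limit, along a non-principal ultrafilter, of averages over a F{\o}lner sequence in $N$. Put
$$L_M(f):=\E_{n\in[M]}\Mean_b\,c_{b^{-1}t^nb}(f).$$

Fix an index $j$ and put $d:=k-1$. List the integers $i-j$ with $0\leq i<k$ and $i\neq j$ as $a=(a_1,\dots,a_d)$, and list the corresponding functions $f_i$ as $F_1,\dots,F_d$. Define
$$G_{n,b}:=\prod_{i=1}^dT_{(t^{a_in}-1)b}T_t^{a_in}F_i.$$
The \emph{dual function} $\mathcal D$ is the $1$-bounded function such that
$$\int_X\phi\,\mathcal D=\E_{n\in[M]}\Mean_b\int_X\phi\,G_{n,b}\qquad\text{for all }\phi\in L^1(X).$$
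Thus $L_M(f)=\int_Xf_j\mathcal D$. Our aim is to show that if $\mathcal D$ is not small, then neither is $P_N\mathcal D$.

\begin{lemma}\label{control}
For every bounded $\phi$, one has $|\int_X\phi\,\mathcal D|\leq\|\phi\|_{U^d}$.
\end{lemma}

\begin{proof}
Fix $n$. The maps $\gamma_i:=t^{a_in}-1$ are automorphisms of $N$. Given $h\in N^d$, replace $b$ by $b-\sum_l\gamma_l^{-1}h_l$ and apply $T_{|h|}$ to the integrand. This gives
$$\Mean_b\int_X\phi\,G_{n,b}=\Mean_b\int_XT_{|h|}\phi\prod_iT_{\gamma_ib+\sum_l(1-\gamma_i\gamma_l^{-1})h_l}T_t^{a_in}F_i.$$
The $i$th factor of the product does not depend on $h_i$. Average over $h$ with respect to a product of finitely supported probability measures. By Lemma \ref{box} and H\"older's inequality, the expression is at most $(\E_{h^0,h^1}\int_X\Delta_{h^0-h^1}\phi)^{1/2^d}$ in magnitude. Now let each of the $d$ measures in turn run through a Reiter sequence.
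\end{proof}

\subsection{The contribution of the non-zero frequencies}

We next show that eigenfunctions of $N$ with non-zero frequency make a negligible contribution. The reason is that a non-zero sequence $\xi(m)$ and its twist $t^m\xi(m)$ cannot both behave like polynomials in $m$.

\begin{lemma}\label{comb}
Let $V$ be an abelian group with an automorphism $t$ such that $t^n-1$ is injective for all $n\geq1$. Let $\xi\colon\Z\to V$ be a function. For $i\in[d]$, let $\alpha_i,\beta_i\colon\Z^d\to V$ be independent of the $i$th coordinate. Then the set of $h\in[H]^d$ such that
$$\xi(a\cdot h)\neq0,\qquad\xi(a\cdot h)=\sum_i\alpha_i(h),\qquad t^{a\cdot h}\xi(a\cdot h)=\sum_i\beta_i(h)$$
has density tending to zero as $H\to\infty$, at a rate depending only on $k$.
\end{lemma}

\begin{proof}
Suppose that the density is at least $\eps$, and that $H$ is large in terms of $k$ and $\eps$. By the multidimensional Szemer\'edi theorem \cite{fk}, the set contains a grid $h+r\{-L,\dots,L\}^d$ with $r\geq1$ and $L:=d\cdot k!$. Put $\rho:=r\cdot k!$ and $v_i:=(\rho/a_i)e_i$, where $e_1,\dots,e_d$ is the standard basis. Then $a\cdot v_i=\rho$. The grid contains the points $h+lv_1+\sum_i\omega_iv_i$ for all $0\leq l<d$ and $\omega\in\{0,1\}^d$.

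Take the alternating sum over $\omega$ of each of the two equations. This eliminates the $\alpha_i$ and the $\beta_i$. Put $y_l:=\xi(a\cdot h+l\rho)$, and let $\sigma$ be the shift $(\sigma y)_l:=y_{l+1}$. We find that
$$((\sigma-1)^dy)_l=((t^\rho\sigma-1)^dy)_l=0\qquad(0\leq l<d).$$
Now expand
$$(t^\rho-1)^{2d-1}=\big((t^\rho\sigma-1)-t^\rho(\sigma-1)\big)^{2d-1}.$$
Each term is $(t^\rho\sigma-1)^d$ or $(\sigma-1)^d$ multiplied by a polynomial of degree less than $d$ in $\sigma$. Hence $(t^\rho-1)^{2d-1}y_0=0$. By injectivity $y_0=0$, which is a contradiction.
\end{proof}

\begin{lemma}\label{nonzero}
Let $\eps>0$, and let $M$ be large in terms of $k$ and $\eps$. For $m\in\Z$ and $i\in[d]$, let $F_{i,m}$ be a $1$-bounded function. Let $\psi_m$ be a $1$-bounded eigenfunction whose frequency $\xi_m$ is non-zero wherever $\psi_m\neq0$. Then
$$\Big|\E_{m,n\in[M]}\Mean_b\int_XT_{t^mb}\psi_m\prod_{i=1}^dT_{t^{m+a_in}b}F_{i,m+a_in}\Big|\leq\eps.$$
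\end{lemma}

\begin{proof}
Replace $(m,n)$ by $(m+a\cdot h,n-|h|)$ and average over $h\in[H]^d$. This introduces an error $O_k(H/M)$. After the substitution, $m+a_in$ does not depend on $h_i$. Put $m_\omega:=m+a\cdot h^\omega$. By Lemma \ref{box} and H\"older's inequality, the main term is bounded by the $2^d$th root of
\begin{equation}\label{cube}
\E_{m\in[M]}\E_{h^0,h^1\in[H]^d}\Mean_b\int_X\prod_{\omega\in\{0,1\}^d}\mathcal C^{|\omega|}T_{t^{m_\omega}b}\psi_{m_\omega}.
\end{equation}
Let $t$ act on $\hat N$ by $(t\xi)(b):=\xi(tb)$. Then each $t^n-1$ with $n\geq1$ is injective on $\hat N$. The integrand in \eqref{cube} equals $\Psi e(\beta(b))$, where
$$\Psi:=\prod_\omega\mathcal C^{|\omega|}\psi_{m_\omega},\qquad\beta:=\sum_\omega(-1)^{|\omega|}t^{m_\omega}\xi_{m_\omega}.$$
The mean in $b$ of its integral is $\int_X\Psi1_{\beta=0}$. The function $\Psi1_{\beta=0}$ is an eigenfunction with frequency $\alpha:=\sum_\omega(-1)^{|\omega|}\xi_{m_\omega}$. By \eqref{zero}, its integral is at most the measure of the set where
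$$\alpha=\beta=0\qquad\text{and}\qquad\xi_{m+a\cdot h^0}\neq0.$$

Fix $m$, $h^1$ and a point of $X$. Each term of $\alpha$ or $\beta$ with $\omega\neq0$ is independent of some coordinate of $h^0$. So Lemma \ref{comb} applies, and the proportion of $h^0$ satisfying these conditions tends to zero with $H$, uniformly. To finish, choose $H$ large and then $M$ large.
\end{proof}

\subsection{Degree lowering}

\begin{proposition}\label{lower}
Let $r\geq0$ and $\delta>0$, and let $M$ be large in terms of $k,r,\delta$. If $\|\mathcal D\|_{U^{r+2}}^{2^{r+2}}\geq3\delta$, then $\|\mathcal D\|_{U^{r+1}}^{2^{r+1}}\geq(\delta^{2^r+1}/2)^{2^r}$.
\end{proposition}

\begin{proof}
When $r=0$, the averages over $h$ and the uses of Lemma \ref{box} below are to be omitted.

Let $\kappa>0$ be small in terms of $M,r,\delta$. There is a Reiter sequence on $N$ that is also asymptotically $t$-invariant: average the images under $t,t^2,\dots,t^l$ of the uniform measure on a sufficiently invariant F{\o}lner set. By choosing $\mu_1,\dots,\mu_r$ successively far along this sequence, we can ensure that $\|t_*\mu_i-\mu_i\|_{\ell^1}\leq\kappa$ and
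\begin{align}
\E_h\|\Delta_h\mathcal D\|_{U^2}^4&\geq2\delta,\label{big}\\
\E_{h^0,h^1}\|\Delta_{h^0-h^1}\mathcal D\|_{U^1}^2&\leq\|\mathcal D\|_{U^{r+1}}^{2^{r+1}}+\kappa.\label{small}
\end{align}
Here and below, $h,h^0,h^1$ are drawn independently from $\mu_1\times\dots\times\mu_r$.

Apply Lemma \ref{eigen} to $\Delta_h\mathcal D$. It gives spectral measures $\sigma_{h,x}$ and an eigenfunction $\phi_h$ with frequency $\eta_h$. Redefine $\phi_h$ to be zero on the invariant set where $\sigma_{h,x}(\{\eta_h(x)\})<\delta$. By \eqref{big}, we still have
$$\E_h\int_X\Delta_h\mathcal D\cdot\overline{\phi_h}\geq\delta.$$
The function $\Delta_h\mathcal D$ is the product of $T_{|h|}\mathcal D$ with $1$-bounded factors, each of which is independent of some $h_i$. Substitute the definition of $\mathcal D$ into the factor $T_{|h|}\mathcal D$. Then apply Lemma \ref{box} in $h$, and H\"older's inequality in the other variables. We obtain
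\begin{equation}\label{interchange}
\E_p\E_{n\in[M]}\Mean_b\int_X\Psi_p\cdot\Box_pG_{n,b}\geq\delta^{2^r},
\end{equation}
where $p:=(h^0,h^1)$ and
$$\Box_pF:=\prod_{\omega\in\{0,1\}^r}\mathcal C^{|\omega|}T_{|h^\omega|}F,\qquad\Psi_p:=\prod_{\omega\in\{0,1\}^r}\mathcal C^{|\omega|}\overline{\phi_{h^\omega}}.$$
The function $\Psi_p$ is an eigenfunction with frequency $\xi_p:=-\sum_\omega(-1)^{|\omega|}\eta_{h^\omega}$.

Consider the contribution of $\Psi_p':=\Psi_p1_{\xi_p\neq0}$ to \eqref{interchange}. Replace $p$ by $t^{-m}p$ and average over $m\in[M]$. This costs at most $2rM\kappa$. Next apply $T_{t^mb}T_t^m$ to the integrand. The operation $\Box_p$ is multiplicative, commutes with the action of $N$, and satisfies $T_t^m\Box_{t^{-m}p}=\Box_pT_t^m$. So the integrand becomes
$$T_{t^mb}\big(T_t^m\Psi'_{t^{-m}p}\big)\prod_{i=1}^dT_{t^{m+a_in}b}\big(\Box_pT_t^{m+a_in}F_i\big).$$
Since $t$ normalises $N$, the function $T_t^m\Psi'_{t^{-m}p}$ is again an eigenfunction whose frequency is non-zero on its support. For each $p$ we may therefore apply Lemma \ref{nonzero}, with $F_{i,m}:=\Box_pT_t^mF_i$. For $M$ large and $\kappa$ small, the contribution of $\Psi_p'$ is at most $\delta^{2^r}/2$ in magnitude.

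It follows that the set of $(p,x)$ with $\xi_p(x)=0$ and $\Psi_p(x)\neq0$ has measure at least $\delta^{2^r}/2$. Fix a value of $h^1$ for which this remains true, and write $h:=h^0$. On this set we have $\sigma_{h,x}(\{\eta_h(x)\})\geq\delta$ and $\eta_h(x)=\zeta_h(x)$, where
$$\zeta_h:=-\sum_{\omega\neq0}(-1)^{|\omega|}\eta_{h^\omega}.$$
By \eqref{atom}, we deduce that
$$\delta^{2^r+1}/2\leq\E_h\int_X\sigma_{h,x}(\{\zeta_h(x)\})=\Mean_b\int_X\E_h\,\Delta_h\Delta_b\mathcal D\cdot e(-\zeta_h(b)).$$
Every summand of $\zeta_h$ is independent of some $h_i$. So Lemma \ref{box} removes everything except the factor $T_{|h|}\Delta_b\mathcal D$, and we obtain
$$(\delta^{2^r+1}/2)^{2^r}\leq\Mean_b\E_p\int_X\Box_p\Delta_b\mathcal D=\E_{h^0,h^1}\|\Delta_{h^0-h^1}\mathcal D\|_{U^1}^2.$$
Now use \eqref{small} and let $\kappa\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{meta}]
Suppose that $|L_M(f)|\geq\delta$, and form the dual function for some index $j$. Lemma \ref{control}, applied to $\phi=\overline{\mathcal D}$, gives
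$$\delta^2\leq\|\mathcal D\|_2^2\leq\|\mathcal D\|_{U^d}.$$
Apply Proposition \ref{lower} a total of $d-1$ times. If $M$ is large in terms of $k$ and $\delta$, we get $\|P_N\mathcal D\|_2^2\geq\delta'$ for some $\delta'=\delta'(k,\delta)>0$. So we may replace $f_j$ by the $1$-bounded, $N$-invariant function $\overline{P_N\mathcal D}$, and the new tuple has $L_M\geq\delta'$.

Now suppose in addition that $P_Nf_l=0$ for some $l$. Carry out this replacement for each $j\neq l$ in turn. If $M$ is large in terms of $k$ and $\delta$, the final tuple has $L_M\neq0$. But $\langle N,t\rangle$ preserves the algebra of bounded $N$-invariant functions, and it preserves the orthogonal complement of that algebra. So every correlation $c_{b^{-1}t^nb}$ of the final tuple vanishes, which is a contradiction. Hence $|L_M(f)|<\delta$ whenever some $P_Nf_l$ is zero.

For a general tuple, telescoping gives $|L_M(f)-L_M(P_Nf)|\leq2k\delta$. Also $c_{b^{-1}t^nb}(P_Nf)=c_{t^n}(P_Nf)$ for all $b\in N$. The theorem follows on taking $\delta:=\eps/4k$ and letting $\Phi$ be a suitable member of the F{\o}lner sequence.
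\end{proof}

This completes the proof of Theorem \ref{main}.

\appendix

\section{Some facts about uniformity seminorms}\label{app}

For a tuple $h=(h_1,\dots,h_r)$, we write $|h|:=h_1+\dots+h_r$. Given two tuples $h^0,h^1$ and $\omega\in\{0,1\}^r$, we write $h^\omega:=(h_1^{\omega_1},\dots,h_r^{\omega_r})$. The symbol $\mathcal C$ denotes complex conjugation.

\begin{lemma}\label{box}
Let $r\geq1$, and let $F,B_1,\dots,B_r$ be functions on a product of $r$ finite probability spaces. Suppose that each $B_i$ is $1$-bounded and independent of the $i$th coordinate. Then
$$\Big|\E_hF(h)\prod_iB_i(h)\Big|^{2^r}\leq\E_{h^0,h^1}\prod_{\omega\in\{0,1\}^r}\mathcal C^{|\omega|}F(h^\omega).$$
\end{lemma}

\begin{proof}
Apply the Cauchy-Schwarz inequality $r$ times. The $i$th application duplicates $h_i$ and removes the factors coming from $B_i$.
\end{proof}

Now let $X$ be an $N$-system, where $N$ is a countable abelian group. A \emph{Reiter sequence} is a sequence of finitely supported probability measures $\mu_l$ on $N$ that is asymptotically invariant in $\ell^1$ under each translation. If $h^0,h^1$ are drawn independently from $\mu_l$, then the laws of $h^0-h^1$ again form a Reiter sequence.

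Put $\Delta_bf:=T_bf\cdot\overline f$ for $b\in N$, and $\Delta_h:=\Delta_{h_1}\cdots\Delta_{h_r}$ for $h\in N^r$. The Host-Kra seminorms \cite{hk} are defined by
$$\|f\|_{U^1}^2:=\lim_l\E_{b\sim\mu_l}\int_X\Delta_bf=\|P_Nf\|_2^2,\qquad\|f\|_{U^{s+1}}^{2^{s+1}}:=\lim_l\E_{b\sim\mu_l}\|\Delta_bf\|_{U^s}^{2^s}.$$
By induction, the function of $b$ being averaged is an iterated limit of averages of positive definite functions, and so is positive definite. By Bochner's theorem, the limits therefore exist and do not depend on the Reiter sequence.

Let $\hat N:=\operatorname{Hom}(N,\R/\Z)$. A \emph{frequency} is an $N$-invariant measurable map $\xi\colon X\to\hat N$. A bounded function $\psi$ is an \emph{eigenfunction} with frequency $\xi$ if $T_b\psi=e(\xi(b))\psi$ for all $b\in N$. These are the non-ergodic eigenfunctions of Frantzikinakis and Host \cite{fh}. Integrating the defining identity and averaging in $b$ gives
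\begin{equation}\label{zero}
\int_X\psi=\int_X\psi1_{\xi=0}.
\end{equation}

\begin{lemma}\label{eigen}
Let $f$ be $1$-bounded. There is an $N$-invariant measurable family of positive measures $\sigma_x$ on $\hat N$, each of mass at most $1$, such that
\begin{equation}\label{atom}
\lim_l\E_{b\sim\mu_l}\int_X\Delta_bf\cdot e(-\zeta(b))=\int_X\sigma_x(\{\zeta(x)\})
\end{equation}
for every frequency $\zeta$. There is also a $1$-bounded eigenfunction $\phi$, with frequency $\eta$, such that
$$P_N(f\overline\phi)(x)=\sigma_x(\{\eta(x)\})\qquad\text{and}\qquad\int_X\sigma_x(\{\eta(x)\})\geq\|f\|_{U^2}^4.$$
\end{lemma}

\begin{proof}
For almost every $x$, the function $b\mapsto P_N(\Delta_bf)(x)$ is positive definite. It is therefore of the form $\int e(\xi(b))\,d\sigma_x(\xi)$, and \eqref{atom} follows by dominated convergence. Choose $\eta(x)$ measurably, as a function of $\sigma_x$, so as to maximise $\sigma_x(\{\eta(x)\})$. By Wiener's lemma,
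$$\|f\|_{U^2}^4=\int_X\sum_\xi\sigma_x(\{\xi\})^2\leq\int_X\sigma_x(\{\eta(x)\}).$$
The operators $e(-\eta(b))T_b$ form a unitary representation of $N$. By the mean ergodic theorem, the limit $\phi:=\lim_l\E_{b\sim\mu_l}e(-\eta(b))T_bf$ exists in $L^2$. It is a $1$-bounded eigenfunction with frequency $\eta$, and $P_N(\phi\overline f)(x)=\sigma_x(\{\eta(x)\})$. Taking complex conjugates gives the remaining claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aw} R. Ahlswede, A. Winter, \emph{Strong converse for identification via quantum channels}, IEEE Trans. Inform. Theory \textbf{48} (2002).

\bibitem{bhr} A. Bhangale, P. Harsha, S. Roy, \emph{Mixing of 3-term progressions in quasirandom groups}, ITCS 2022, LIPIcs \textbf{215}, 20:1--20:9.

\bibitem{bgt} E. Breuillard, B. Green, T. Tao, \emph{Suzuki groups as expanders}, Groups Geom. Dyn. \textbf{5} (2011).

\bibitem{br} J. Bri\"et, S. Rao, \emph{Arithmetic expanders and deviation bounds for sums of random tensors}, arXiv:1610.03428.

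\bibitem{ck} P.-E. Caprace, M. Kassabov, \emph{Tame automorphism groups of polynomial rings with property (T) and infinitely many alternating group quotients}, arXiv:2210.00730.

\bibitem{cz} D. Conlon, Y. Zhao, \emph{Quasirandom Cayley graphs}, Discrete Anal. (2017).

\bibitem{dj} J. Dymara, T. Januszkiewicz, \emph{Cohomology of buildings and their automorphism groups}, Invent. Math. \textbf{150} (2002).

\bibitem{ej} M. Ershov, A. Jaikin-Zapirain, \emph{Property (T) for noncommutative universal lattices}, Invent. Math. \textbf{179} (2010).

\bibitem{frantz} N. Frantzikinakis, \emph{Joint ergodicity of sequences}, Adv. Math. \textbf{417} (2023).

\bibitem{fh} N. Frantzikinakis, B. Host, \emph{Weighted multiple ergodic averages and correlation sequences}, Ergodic Theory Dynam. Systems \textbf{38} (2018).

\bibitem{fkuca} N. Frantzikinakis, B. Kuca, \emph{Degree lowering for ergodic averages along arithmetic progressions}, arXiv:2212.09819.

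\bibitem{fg} J. Fulman, R. Guralnick, \emph{Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements}, Trans. Amer. Math. Soc. \textbf{364} (2012).

\bibitem{fk} H. Furstenberg, Y. Katznelson, \emph{An ergodic Szemer\'edi theorem for commuting transformations}, J. Analyse Math. \textbf{34} (1978).

\bibitem{gowers} W. T. Gowers, \emph{Quasirandom groups}, Combin. Probab. Comput. \textbf{17} (2008).

\bibitem{hk} B. Host, B. Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. \textbf{161} (2005).

\bibitem{kassabov} M. Kassabov, \emph{Symmetric groups and expander graphs}, Invent. Math. \textbf{170} (2007).

\bibitem{kln} M. Kassabov, A. Lubotzky, N. Nikolov, \emph{Finite simple groups as expanders}, Proc. Natl. Acad. Sci. USA \textbf{103} (2006).

\bibitem{land} V. Landazuri, G. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra \textbf{32} (1974).

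\bibitem{lt} M. Larsen, P. H. Tiep, \emph{Uniform character bounds for finite classical groups}, Ann. of Math. \textbf{200} (2024); arXiv:2403.09046.

\bibitem{ls} M. Liebeck, A. Shalev, \emph{Fuchsian groups, finite simple groups and representation varieties}, Invent. Math. \textbf{159} (2005).

\bibitem{lubotzky} A. Lubotzky, \emph{Finite simple groups of Lie type as expanders}, J. Eur. Math. Soc. \textbf{13} (2011).

\bibitem{peluse} S. Peluse, \emph{Mixing for three-term progressions in finite simple groups}, Math. Proc. Cambridge Philos. Soc. \textbf{165} (2018).

\bibitem{peluse-poly} S. Peluse, \emph{On the polynomial Szemer\'edi theorem in finite fields}, Duke Math. J. \textbf{168} (2019).

\bibitem{pp} S. Peluse, S. Prendiville, \emph{Quantitative bounds in the nonlinear Roth theorem}, Invent. Math. \textbf{238} (2024).

\bibitem{suzuki} M. Suzuki, \emph{On a class of doubly transitive groups}, Ann. of Math. \textbf{75} (1962).

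\bibitem{tao} T. Tao, \emph{Mixing for progressions in nonabelian groups}, Forum Math. Sigma \textbf{1} (2013), e2; arXiv:1212.2586.

\end{thebibliography}

\end{document}
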